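\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\title[Dynamical percolation and capacity]{A Short Proof of the Capacity
Estimate for Dynamical Percolation on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical percolation; capacity; trees; hitting distribution}
\subjclass[2020]{Primary 60K35; Secondary 31C15, 60J45}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\perc}[1]{\rho\stackrel{#1}{\leftrightarrow}\infty}

\begin{document}

\begin{abstract}
Khoshnevisan (2008) showed that, for dynamical percolation on an arbitrary
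tree, the probability of percolating at some time in a compact set is
comparable to a space-time capacity. His proof rests on the maximal
inequality for two-parameter martingales. We give a short, self-contained
proof from the strong Markov property and the Cauchy--Schwarz inequality.
It lowers the constant in the upper bound from $512$ to $16$. We also
remove the hypothesis, made for the lower bound, that percolation fails at
fixed times.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $G$ be a locally finite tree with root $\rho$, let $0<p<1$, and put
$q:=1-p$. In bond percolation the edges of $G$ are open independently, each
with probability $p$. A \emph{ray} is an infinite self-avoiding path that
starts at $\rho$, and $\{\rho\leftrightarrow\infty\}$ is the event that some
ray is open. The rays form a compact space $\partial G$, in which $v$ and
$w$ are close when the number $|v\wedge w|$ of their common edges is large.
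Lyons (1992) proved that $\P\{\rho\leftrightarrow\infty\}>0$ precisely when
$\partial G$ carries a probability measure $\nu$ with
\begin{equation}\label{eq:Lyons}
  \iint p^{-|v\wedge w|}\,\nu(dv)\,\nu(dw)<\infty.
\end{equation}
Benjamini, Pemantle, and Peres (1995) gave a short proof of this. They read
the tree from left to right and applied a first-entrance decomposition.

In the dynamical percolation of H\"aggstr\"om, Peres, and Steif (1997), every
edge $a$ carries a stationary Markov chain $\{\eta_a(t)\}_{t\ge0}$. The chain
jumps from $0$ (closed) to $1$ (open) at rate $p$, and back at rate $q$. The
chains are independent, and we take them to be right-continuous on a
complete probability space. We write $\{\perc{t}\}$ when some ray is open at
time $t$, and for $D\subseteq\R_+$ we set
\begin{equation}
  H(D):=\bigcup_{t\in D}\left\{\perc{t}\right\}.
\end{equation}
This event can have positive probability even if each event in the union is
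null. H\"aggstr\"om et al.\ determined the trees for which $H(\R_+)$ has
positive probability. Peres and Steif (1998) estimated $\P(H(D))$ by a
capacity when $G$ is spherically symmetric and $D\subseteq[0,1]$ is closed.
Khoshnevisan (2008, Theorem 2.1) extended the estimate to all trees.

The difficulty lies in the upper bound, because there are two parameters, a
ray and a time. Khoshnevisan introduces four two-parameter filtrations, uses
time reversal to argue that each is commuting, and applies Cairoli's maximal
inequality to each of them.

The purpose of this paper is to prove his theorem without those tools. One
application of the strong Markov property disposes of the time parameter.
What remains is an inequality for disjoint events indexed by one level of
the tree (Lemma \ref{lem:tree}), which we prove by expanding a square. The
argument uses no maximal inequality, no multiparameter filtration, and no
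time reversal.

Several ingredients are borrowed. Our test measure is the one that
Khoshnevisan uses on finite trees. The plan of bounding the energy of such a
hitting distribution by successive conditioning comes from Lyons, Peres, and
Schramm (2003, Theorem 3.1), who build on Fitzsimmons and Salisbury (1989)
and Salisbury (1996). Lyons et al.\ treat a pair of independent Markov
chains, and reach the constant $64$ by three applications of an inequality
of Burkholder, Davis, and Gundy (1972). The left-to-right ordering and the
first-entrance step follow Benjamini et al.\ (1995). The computation
\eqref{eq:energy} below is the classical energy inequality for increasing
processes; see Garsia (1973). Our contribution is to combine these ideas
through \eqref{eq:pair} and \eqref{eq:key}.

\section{\bf Main Results}

Given a measurable kernel $f:S\times S\to[0,\infty]$ and a finite measure
$\mu$ on $S$, define the energy of $\mu$ and the capacity of $S$ by
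\begin{equation}
  I_f(\mu):=\iint f(x,y)\,\mu(dx)\,\mu(dy),\qquad
  \Capa_f(S):=\sup_{\mu(S)=1}\frac{1}{I_f(\mu)}.
\end{equation}
Here $1/\infty:=0$, and the empty set has capacity zero. The relevant kernel
on $\partial G\times\R_+$ is
\begin{equation}
  h\big((v,s);(w,t)\big):=k(t-s)^{|v\wedge w|},
  \qquad\text{where}\quad k(t):=1+\frac qp\,e^{-|t|}.
\end{equation}
Khoshnevisan's theorem states that, for compact $D\subseteq\R_+$,
\begin{equation}\label{eq:Kh}
  \tfrac12\,\Capa_h(\partial G\times D)\le\P(H(D))
  \le512\,\Capa_h(\partial G\times D).
\end{equation}
The first inequality is due to Peres and Steif (1998), and is asserted under
the hypothesis that $\P\{\rho\leftrightarrow\infty\}=0$. We prove the
following stronger form of \eqref{eq:Kh}.

\begin{theorem}\label{th:main}
For every locally finite tree $G$, every $p\in(0,1)$, and every compact set
$D\subseteq\R_+$,
\begin{equation}\label{eq:main}
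  \Capa_h(\partial G\times D)\le\P(H(D))\le16\,\Capa_h(\partial G\times D).
\end{equation}
\end{theorem}

\begin{corollary}\label{co:main}
$\P(H(D))>0$ if and only if some probability measure on $\partial G\times D$
has finite $h$-energy.
\end{corollary}

We add three remarks.

\begin{remark}
Since $k(0)=1/p$, the case $D=\{0\}$ of Corollary \ref{co:main} is Lyons's
criterion \eqref{eq:Lyons}. That criterion is not used in the proof.
\end{remark}

\begin{remark}
The proof exhibits a nearly optimal measure on the infinite tree itself.
Given $H(D)$, let $\tau$ be the first time of percolation in $D$, and let $W$
be the leftmost ray that is open at that time. The conditional law of
$(W,\tau)$ has $h$-energy at most $16/\P(H(D))$.
\end{remark}

\begin{remark}
For spherically symmetric trees, Peres and Steif obtained the upper bound
with the constant $960e^3$, and Khoshnevisan with $512$. Theorem
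\ref{th:main} improves on both. We do not claim that $16$ is best possible.
\end{remark}

\section{\bf Proof of Theorem \ref{th:main}}

Put $\Xi:=\partial G\times D$. We assume that $\Xi$ is not empty, since
otherwise all terms in \eqref{eq:main} vanish. Let $G_n$ be the finite set of
vertices at distance $n$ from $\rho$, and let $w_n\in G_n$ be the $n$th
vertex of the ray $w$. For a vertex $v$, let $[v]$ be the set of edges on the
path from $\rho$ to $v$.

For a finite set $A$ of edges, define
\begin{equation}
  X(A,t):=\prod_{a\in A}\frac{\eta_a(t)}{p}.
\end{equation}
An edge that is open at time $s$ is open at time $t\ge s$ with probability
\begin{equation}\label{eq:transition}
  p+qe^{-(t-s)}=p\,k(t-s).
\end{equation}
Hence $\E X(A,t)=1$ and $\E[X(A,s)X(A',t)]=k(t-s)^{|A\cap A'|}$. For a finite
measure $\mu$ on $\Xi$, put
\begin{equation}
  Z_n(\mu):=\int_\Xi X([w_n],t)\,\mu(dw\,dt).
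\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:moments}
  \E Z_n(\mu)=\mu(\Xi)\quad\text{and}\quad
  \E\left[Z_n(\mu)^2\right]=I_{h_n}(\mu),
\end{equation}
where $h_n((v,s);(w,t)):=k(t-s)^{\min(n,|v\wedge w|)}$. Each $h_n$ is bounded,
and $h_n\uparrow h$.

Let $H_n(D)$ be the event that, at some time in $D$, an open path joins
$\rho$ to $G_n$. These events decrease in $n$. They are measurable because,
by right-continuity, it suffices to inspect a countable dense subset of $D$
that contains all points of $D$ isolated from the right. The first lemma
passes from them to $H(D)$. For the case $\P\{\rho\leftrightarrow\infty\}=0$,
compare Lemma 3.2 of H\"aggstr\"om et al.\ (1997).

\begin{lemma}\label{lem:limit}
For compact $D$, the events $H(D)$ and $\bigcap_nH_n(D)$ differ by a null
set.
\end{lemma}

\begin{proof}
Clearly $H(D)\subseteq\bigcap_nH_n(D)$. For an edge $a$, let $K_a$ be the
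Borel set of times in $D$ at which some ray through $a$ has all of its other
edges open. Lebesgue-almost every point of $K_a$ is a density point of $K_a$.
The jump times of $\eta_a$ have absolutely continuous laws, and they are
independent of the other edges, which determine $K_a$. So, almost surely, no
two edges jump simultaneously, and for every $a$ each jump time of $\eta_a$
that lies in $K_a$ is a density point of $K_a$.

Suppose that this holds and that every $H_n(D)$ occurs. Choose $t_n\in D$ and
a path from $\rho$ to $G_n$ that is open at time $t_n$. Along a subsequence,
the times converge to some $t\in D$ and the paths converge to a ray $v$. Every
edge of $v$ is then open at time $t$, or else closes exactly at time $t$. If
all of them are open, then $H(D)$ occurs. Otherwise a single edge $a$ of $v$
closes at time $t$, and $t\in K_a$. This edge is open on an interval
$(t-\varepsilon,t)$, and the interval meets $K_a$ because $t$ is a density
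point. Again $H(D)$ occurs.
\end{proof}

The lower bound is now the second-moment argument of Peres and Steif.

\begin{proof}[Proof of Theorem \ref{th:main}: First Half]
Let $\mu$ be a probability measure on $\Xi$. Since $Z_n(\mu)$ vanishes off
$H_n(D)$, the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\begin{equation}
  \P(H_n(D))\ge\frac{1}{I_{h_n}(\mu)}\ge\frac{1}{I_h(\mu)}.
\end{equation}
Let $n\to\infty$, apply Lemma \ref{lem:limit}, and take the supremum over
$\mu$.
\end{proof}

We turn to the upper bound. Order the children of every vertex from left to
right, and give each $G_n$ the resulting lexicographic order. For a set $A$
of edges, let $\E_A$ denote conditional expectation given the entire
trajectories $\{\eta_a\}_{a\in A}$. The edges are independent, so
$\E_A\E_{A'}=\E_{A\cap A'}$. Therefore, for bounded random variables $f$ and
$g$,
\begin{equation}\label{eq:overlap}
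  \E\left[\E_Af\cdot\E_{A'}g\right]=\E\left[f\cdot\E_{A\cap A'}g\right].
\end{equation}
The right-hand side depends on $A$ and $A'$ only through their intersection.

\begin{lemma}\label{lem:tree}
Let $\{B_v\}_{v\in G_n}$ be disjoint events with union $B$. Then
\begin{equation}
  Y:=\sum_{v\in G_n}\E_{[v]}\1_{B_v}
  \quad\text{satisfies}\quad\E\left[Y^2\right]\le4\,\P(B).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in G_n$, define
\begin{equation}
  L(v):=\bigcup_{u\le v}[u],\quad R(v):=\bigcup_{u\ge v}[u],\quad
  \ell_v:=\E_{L(v)}\1_{B_v},\quad r_v:=\E_{R(v)}\1_{B_v},
\end{equation}
and let $\ell:=\sum_v\ell_v$ and $r:=\sum_vr_v$. The vertices $u\in G_n$ for
which $[u]$ contains a given edge form an interval. So
$[v]\cap[w]=L(v)\cap R(w)$ whenever $v\le w$, and \eqref{eq:overlap} yields
\begin{equation}\label{eq:pair}\begin{split}
  \E\left[Y^2\right]
  &\le2\sum_{v\le w}\E\left[\E_{[v]}\1_{B_v}\cdot\E_{[w]}\1_{B_w}\right]\\
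  &=2\sum_{v\le w}\E[\ell_vr_w]
  \le2\,\E[\ell r]\le\E\left[\ell^2\right]+\E\left[r^2\right].
\end{split}\end{equation}
If $v\le w$ then $L(v)\subseteq L(w)$, whence
$\E[\ell_v\ell_w]=\E[\ell_v\1_{B_w}]$. Because the events $B_w$ are disjoint,
\begin{equation}\label{eq:energy}
  \E\left[\ell^2\right]\le2\sum_{v\le w}\E\left[\ell_v\1_{B_w}\right]
  \le2\sum_v\E\ell_v=2\,\P(B).
\end{equation}
Exchanging left and right gives $\E[r^2]\le2\,\P(B)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: Second Half]
We may assume that $m:=\P(H(D))$ is positive. Let
\begin{equation}
  \tau:=\inf\left\{t\in D:\ \perc{t}\right\},\qquad\inf\varnothing:=\infty.
\end{equation}
On $H(D)$ the infimum is attained. Indeed, $\tau\in D$, and by
right-continuity $\rho$ is joined to every $G_n$ at time $\tau$, so that some
ray is open at that time by K\"onig's lemma. Thus
$\{\tau\le t\}=H(D\cap[0,t])$, and Lemma \ref{lem:limit} shows that $\tau$ is
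a stopping time for the completed filtration of the process.

On $H(D)$, let $W$ be the leftmost ray that is open at time $\tau$. It is
found by always stepping to the first child through which an open ray
passes. Define a measure of total mass $m$ on $\Xi$ by
\begin{equation}
  \mu(\,\cdot\,):=\P\left\{\tau<\infty,\ (W,\tau)\in\,\cdot\,\right\}.
\end{equation}
Fix $n$, and let $Y$ be the random variable of Lemma \ref{lem:tree} for the
events $B_v:=\{\tau<\infty,\ W_n=v\}$. Then $\E[Y^2]\le4m$.

Fix $(w,t)\in\Xi$, and write $A_v:=[v]\cap[w_n]$ for $v\in G_n$. By
independence, $X(A_v,t)=\E_{[v]}X([w_n],t)$. The event $B_v$ is determined at
time $\tau$, and on $B_v$ all edges of $A_v$ are open at that time. The strong
Markov property and \eqref{eq:transition} therefore justify the second line
of the following:
\begin{equation}\label{eq:key}\begin{split}
  \int_{\{s\le t\}}h_n\big((u,s);(w,t)\big)\,\mu(du\,ds)
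  &=\sum_{v\in G_n}\E\left[\1_{B_v\cap\{\tau\le t\}}\,k(t-\tau)^{|A_v|}\right]\\
  &=\sum_{v\in G_n}\E\left[\1_{B_v\cap\{\tau\le t\}}\,X(A_v,t)\right]\\
  &\le\sum_{v\in G_n}\E\left[\1_{B_v}\,\E_{[v]}X([w_n],t)\right]\\
  &=\E\left[Y\,X([w_n],t)\right].
\end{split}\end{equation}
Integrate this against $\mu(dw\,dt)$. Since $h_n$ is symmetric, the pairs
with $s\le t$ carry at least half of the energy. By the Cauchy--Schwarz
inequality and \eqref{eq:moments},
\begin{equation}
  I_{h_n}(\mu)\le2\,\E\left[Y Z_n(\mu)\right]
  \le2\sqrt{4m}\,\sqrt{I_{h_n}(\mu)}.
\end{equation}
As $I_{h_n}(\mu)$ is finite, it is at most $16m$. The measure $\mu$ does not
depend on $n$, so $I_h(\mu)\le16m$ by monotone convergence. The probability
measure $\mu/m$ thus has $h$-energy at most $16/m$, which proves that
$m\le16\,\Capa_h(\partial G\times D)$.
\end{proof}

\section*{\bf References}
\begingroup
\small
\setlength{\parindent}{0pt}
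\setlength{\parskip}{4pt}

Benjamini, I., R. Pemantle, and Y. Peres (1995). Martin capacity for Markov
chains. \emph{Ann. Probab.} \textbf{23}, 1332--1346.

Burkholder, D. L., B. J. Davis, and R. F. Gundy (1972). Integral inequalities
for convex functions of operators on martingales. \emph{Proc. Sixth Berkeley
Symp. Math. Statist. Probab.}, Vol. II, Univ. California Press, 223--240.

Fitzsimmons, P. J., and T. S. Salisbury (1989). Capacity and energy for
multiparameter Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{25}, 325--350.

Garsia, A. M. (1973). \emph{Martingale Inequalities: Seminar Notes on Recent
Progress}. W. A. Benjamin, Reading, MA.

H\"aggstr\"om, O., Y. Peres, and J. E. Steif (1997). Dynamical percolation.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{33}, 497--528.

Khoshnevisan, D. (2008). Dynamical percolation on general trees.
\emph{Probab. Theory Related Fields} \textbf{140}, 169--193.
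arXiv:0705.0140.

Lyons, R. (1992). Random walks, capacity and percolation on trees.
\emph{Ann. Probab.} \textbf{20}, 2043--2088.

Lyons, R., Y. Peres, and O. Schramm (2003). Markov chain intersections and
the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{39}, 779--791.

Peres, Y., and J. E. Steif (1998). The number of infinite clusters in
dynamical percolation. \emph{Probab. Theory Related Fields} \textbf{111},
141--165.

Salisbury, T. S. (1996). Energy, and intersections of Markov chains. In
\emph{Random Discrete Structures} (D. Aldous and R. Pemantle, eds.), IMA Vol.
Math. Appl. \textbf{76}, Springer, New York, 213--225.

\endgroup
\end{document}
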